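\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\K}{\mathbb{K}}

\title[Light dual multinets with a long line]{Group-labeled light dual multinets with a long line: an elementary classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Korchm\'aros and Nagy on group-labeled light dual multinets in $\PG(2,\K)$ having a line of length at least $9$. The proof uses only linear algebra and polynomial identities. It works from length $5$ on, and it shows that one of the three cases in the original statement never occurs.
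\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p\geq 0$, and let $G$ be a group of finite order $n$. Suppose that three injective maps $\alpha_1,\alpha_2,\alpha_3:G\to\PG(2,\K)$ have pairwise disjoint images $\Lambda_1,\Lambda_2,\Lambda_3$, and that $\alpha_1(x)$, $\alpha_2(y)$, $\alpha_3(xy)$ are collinear for all $x,y\in G$. Then $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)$ is a \emph{light dual multinet labeled by $G$}, with \emph{components} $\Lambda_i$. A \emph{line of $\Lambda$} is a line meeting all three components. It meets them in equally many points, and this number is its \emph{length}. Multinets come from the study of line arrangements and pencils of plane curves; see \cite{FY,PY}.

If all lines have length $1$, then $\Lambda$ is a dual $3$-net. For $p=0$ or $p>n$, the group-labeled dual $3$-nets were classified, up to a few small groups, by Korchm\'aros, Nagy and Pace \cite{KNP}, following work of Yuzvinsky \cite{Yuz}. Three families with longer lines are relevant here. Those of tetrahedron type are due to Bartz and Yuzvinsky \cite{BY}, while the triangular ones and those of conic-line type were constructed by Korchm\'aros and Nagy \cite{KN}. The definitions are recalled in Section \ref{sec:notation}. Short lines allow much more irregular behavior, as the study of order six in \cite{BN} shows. For long lines, the main result of \cite{KN} is the following.

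\begin{theorem}[{\cite[Theorem 1.1]{KN}}]\label{th:KN}
Assume $p=0$ or $p>n$. A light dual multinet $\Lambda$ in $\PG(2,\K)$ which is labeled by a group of order $n$ and has a line of length at least $9$ satisfies precisely one of the following.
\begin{enumerate}[\rm(i)]
\item All points of $\Lambda$ are collinear.
\item Some line of $\Lambda$ has length $3$.
\item $\Lambda$ is triangular, of tetrahedron type or of conic-line type.
\end{enumerate}
\end{theorem}

The proof in \cite{KN}, which is the only earlier one we know, has several substantial ingredients. It uses a theorem of Blokhuis, Korchm\'aros and Mazzocca \cite{BKM}, the fact that nets labeled by a cyclic group lie on a cubic, and the classification in \cite{KNP}. It also needs a non-extendability lemma for each family, a separate treatment of elementary abelian groups, and theorems of Herstein and Horo\v{s}evski\u{\i} on finite groups. We assume none of these results, and we obtain a stronger statement.

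\begin{theorem}\label{th:main}
Assume $p=0$ or $p>n$. Let $\Lambda$ be a light dual multinet in $\PG(2,\K)$, labeled by a group of order $n$ and not contained in a line. If $\Lambda$ has a line of length $m\geq5$, then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $n=2m$ and $\Lambda$ is of conic-line type.
\item $n=2m$ and $\Lambda$ is of tetrahedron type.
\item $n=3m$ and $\Lambda$ is triangular.
\end{enumerate}
Moreover, no line of $\Lambda$ has length strictly between $1$ and $m$.
\end{theorem}

As in \cite{KN}, we attach a subgroup $H$ to the long line and study the subnets given by its cosets. We take the long line as the line at infinity, so that each coset becomes an affinely regular polygon. The description of these polygons is essentially known from \cite[Section 5]{BKM} and \cite[Section 4]{KNP}, and we include a direct proof. That proof borrows from \cite{BKM} the power sum identity \eqref{eq:moments}, the device of applying it to a quadratic polynomial times a product of lines, and the use of a group generated by reflections. The identity also occurs in discrete tomography \cite{AT}. The new steps are Lemma \ref{lm:parallel}, which compares two polygons by means of a $3\times3$ determinant, and Proposition \ref{pr:index}, where a summation over $G$ replaces the group theory and the non-extendability lemmas.

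Section \ref{sec:notation} fixes the terminology and the labeling. Section \ref{sec:subnets} describes the polygons. In Section \ref{sec:index} we show that $H$ is normal of index $2$ or $3$, and both theorems are deduced in Section \ref{sec:proof}.

\section{Terminology and labeling}\label{sec:notation}

\subsection{The three types}
The following terms are used only for multinets which are not contained in a line. We call $\Lambda$ \emph{triangular} if it lies on three non-concurrent lines, and of \emph{conic-line type} if it lies on the union of a line and an irreducible conic.

Let $\mu$ be the group of $m$-th roots of unity in $\K$, where $p\nmid m$, and let $E_0,E_1,E_2,E_3$ be a basis of $\K^4$. For $\{i,j,k\}=\{1,2,3\}$, consider the point set
\[T_i=\{E_0+\zeta E_i\mid \zeta\in\mu\}\cup\{E_j-\zeta E_k\mid\zeta\in\mu\}\]
on two opposite edges of a tetrahedron in $\PG(3,\K)$. These sets are the components of the dihedral dual $3$-net of \cite{PY}. (To get the coordinates of \cite[Section 3.3]{KN}, take $(1,0,0,0)$, $(0,0,1,0)$, $(0,1,0,0)$, $(0,0,0,-1)$ as the basis.) We say that $\Lambda$ is of \emph{tetrahedron type} if its components are the images of $T_1,T_2,T_3$ under the projection from a point which lies on a face of the tetrahedron but on no edge.

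\subsection{A symmetric labeling}
Let $\ell$ be a line of $\Lambda$. Choose $g_1,g_2\in G$ with $\alpha_1(g_1),\alpha_2(g_2)\in\ell$, and put
\[A_x=\alpha_1(g_1x),\qquad B_y=\alpha_2(yg_2),\qquad C_z=\alpha_3(g_1z^{-1}g_2).\]
Then
\begin{equation}\label{eq:rule}
A_x,\ B_y,\ C_z \text{ are collinear whenever } xyz=1.
\end{equation}
This condition is invariant under cyclic permutations of $A,B,C$, and so is everything we derive from it. For $S\subseteq G$ we write $A_S=\{A_x\mid x\in S\}$, and similarly $B_S$ and $C_S$.

\begin{lemma}\label{lm:subgroup}
There is a subgroup $H$ of $G$ such that $\ell$ meets the components in $A_H$, $B_H$ and $C_H$.
\end{lemma}
\begin{proof}
If two of the points in \eqref{eq:rule} are on $\ell$, then so is the third. Hence $A_1,B_1,C_1\in\ell$. Let $H_i$ be the set of labels of the points of $\ell\cap\Lambda_i$. Setting one of $x,y,z$ equal to $1$ gives $H_i=H_j^{-1}$ for all $i\neq j$. Thus the three sets are equal to one set $H=H^{-1}$. Finally, $x,y\in H$ implies $(xy)^{-1}\in H$.
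\end{proof}

From now on we assume that $p=0$ or $p>n$, that $H\neq G$, and that $m=|H|\geq5$. We regard $\ell$ as the line at infinity of the affine plane $\K^2$. For $x\notin H$, the sets
\[A_{xH},\quad A_{Hx},\quad B_{xH},\quad B_{Hx},\quad C_{xH},\quad C_{Hx}\]
are called \emph{blocks}. Each block consists of $m$ affine points. Two blocks are \emph{parallel} if they are contained in two lines, possibly equal, with the same point at infinity. We call
\[A_{xH} \text{ and } C_{Hx^{-1}},\qquad B_{xH} \text{ and } A_{Hx^{-1}},\qquad C_{xH} \text{ and } B_{Hx^{-1}}\]
pairs of \emph{partner} blocks.

\section{Subnets with a component at infinity}\label{sec:subnets}

Fix $x\notin H$. For $h\in H$ put $U_h=A_{xh}$, $D_h=B_h$ and $V_h=C_{hx^{-1}}$. Then $U_h,D_k,V_l$ are collinear whenever $h,k,l\in H$ and $hkl=1$.

\begin{lemma}\label{lm:reflection}
For each $k\in H$ there is an affine reflection $\rho_k$ which interchanges $U_h$ and $V_l$ whenever $hkl=1$.
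\end{lemma}
\begin{proof}
Let $\lambda$ be a linear form on $\K^2$. For $j<m$, the expression $\sum_h\lambda(U_h)^j-\sum_h\lambda(V_h)^j$ is a binary form of degree $j$ in the coefficients of $\lambda$. It vanishes if the level lines of $\lambda$ pass through one of the $m$ points of $B_H$, so it vanishes identically. The binomial coefficients $\binom ji$ are nonzero in $\K$. Comparing coefficients, we therefore get
\begin{equation}\label{eq:moments}
\sum_{h\in H} f(U_h)=\sum_{h\in H} f(V_h)\qquad\text{for every polynomial $f$ of degree less than $m$.}
\end{equation}

Now fix $k$. The $m$ chords $U_hV_l$ with $hkl=1$ pass through $D_k$. They lie on distinct lines, because a line containing $U_h$, $U_{h'}$ and $V_l$ with $h\neq h'$ would contain two points of $B_H$ and so be $\ell$. Choose affine coordinates $(u,v)$ in which these lines are $u=u_1,\dots,u=u_m$ and the midpoints of the first two chords lie on $v=0$. For $i\geq3$, the polynomial
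\[f=v^2\prod_{j\neq1,2,i}(u-u_j)\]
has degree $m-1$. It takes equal values at the two ends of each chord other than the $i$-th. By \eqref{eq:moments}, the same holds for the $i$-th chord. The two ends of this chord are distinct, so they have opposite $v$-coordinates. Hence $\rho_k(u,v)=(u,-v)$ is the required reflection.
\end{proof}

\begin{proposition}\label{pr:normalform}
There are an injective homomorphism $\chi:H\to\K^*$, affine coordinates, and a pair $(a,b)\neq(0,0)$ such that for all $h\in H$
\[U_h=\bigl(a\chi(h),\,b\chi(h)^{-1}\bigr),\qquad V_h=\bigl(b\chi(h),\,a\chi(h)^{-1}\bigr),\qquad D_h=\bigl(1:-\chi(h):0\bigr).\]
In particular, $H$ is cyclic and $\chi(H)=\mu$.
\end{proposition}
\begin{proof}
The reflections $\rho_k$ permute the $2m$ points $U_h,V_h$, which are not collinear. Take the centroid of these points as the origin. Then $\tau_k=\rho_1\rho_k$ is a linear map of determinant $1$, and
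\[\tau_k(U_h)=U_{hk},\qquad \tau_k(V_h)=V_{kh}.\]
The map $\sigma=\tau_{k'k}^{-1}\tau_k\tau_{k'}$ fixes every $U_h$ and sends $V_h$ to $V_{gh}$, where $g=(k'k)^{-1}kk'\in H$. Thus $\sigma^m=1$, and $\sigma$ is diagonalizable. Having an eigenvalue $1$ and determinant $1$, it is the identity, and so $g=1$. This shows that $H$ is abelian and that $k\mapsto\tau_k$ is an injective homomorphism.

Since $p\nmid m$, we can diagonalize the $\tau_k$ simultaneously, say $\tau_k(u,v)=(\chi(k)u,\chi(k)^{-1}v)$. We have $\rho_1\tau_k\rho_1=\tau_k^{-1}$, and $\chi(k)\neq\pm1$ for some $k$. Hence $\rho_1$ interchanges the axes, and after rescaling, $\rho_1(u,v)=(v,u)$. If $U_1=(a,b)$ then $V_1=(b,a)$, and applying $\tau_h$ gives $U_h$ and $V_h$. Finally, $D_h$ is the direction of
\[U_1-V_{h^{-1}}=\bigl(a-b\chi(h)^{-1}\bigr)\bigl(1,-\chi(h)\bigr).\qedhere\]
\end{proof}

By symmetry, the proposition applies to every pair of partner blocks. We need two consequences.

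\begin{lemma}\label{lm:blocks}
\begin{enumerate}[\rm(i)]
\item Two partner blocks have the same centroid $O$. Either they lie on one irreducible conic, or they lie on two distinct lines through $O$. In the second case, each of them has the form $\{O+\zeta\mathbf e\mid\zeta\in\mu\}$ with a vector $\mathbf e\neq0$.
\item There is an isomorphism $\chi:H\to\mu$ such that, for all $x,y\notin H$, both $h\mapsto A_{xh}$ and $h\mapsto B_{h^{-1}y}$ are linear combinations of $1,\chi,\chi^{-1}$ with coefficients in $\K^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In Proposition \ref{pr:normalform}, both blocks have centroid $(0,0)$ and lie on $uv=ab$. The two cases are $ab\neq0$ and $ab=0$.

(ii) Let $k$ generate $H$. In Proposition \ref{pr:normalform}, the unique projectivity of $\ell$ taking $D_h$ to $D_{hk}$ for all $h$ has eigenvalues in the ratio $\chi(k)^{\pm1}$. So, up to inversion, $\chi$ depends only on the labeled set $B_H$ and not on $x$. Call it $\chi_B$, and define $\chi_A$ from $A_H$ in the same way. Then $h\mapsto A_{xh}$ is a combination of $1,\chi_B^{\pm1}$, and $h\mapsto B_{h^{-1}y}$ is a combination of $1,\chi_A^{\pm1}$.

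It remains to compare the two characters. Fix $x\notin H$, and choose $z\in H$ such that no line through $C_z$ contains $A_{xH}$; at most one $z$ fails. Put $y=(zx)^{-1}$, and let $\lambda$ be a linear form whose level lines pass through $C_z$. By \eqref{eq:rule}, $\lambda(A_{xh})=\lambda(B_{h^{-1}y})$ for all $h\in H$, and this function of $h$ is not constant. Distinct characters are linearly independent, so $\chi_B=\chi_A^{\pm1}$.
\end{proof}

\section{Parallel blocks and the index of $H$}\label{sec:index}

\begin{lemma}\label{lm:parallel}
If $x,y\notin H$ and $xHy\neq H$, then $A_{xH}$ and $B_{Hy}$ are parallel.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:blocks}(ii), we can write $A_{xh}=A(\chi(h))$ and $B_{h^{-1}y}=B(\chi(h))$, where
\[A(s)=\mathbf a_0+\mathbf a_1s+\mathbf a_{-1}s^{-1},\qquad B(s)=\mathbf b_0+\mathbf b_1s+\mathbf b_{-1}s^{-1}.\]
Put $C(\chi(k))=C_{y^{-1}kx^{-1}}$ for $k\in H$. By \eqref{eq:rule}, the points $A(s)$, $B(rs)$, $C(r)$ are collinear for all $r,s\in\mu$. For fixed $r$, the determinant of their homogeneous coordinates is a Laurent polynomial in $s$ with exponents between $-2$ and $2$. It has $m\geq5$ roots, so all its coefficients vanish. As $xHy\neq H$, some $C(r)$ is an affine point. For this $r$, the coefficients of $s^2$ and $s^{-2}$ give
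\[\det(\mathbf a_1,\mathbf b_1)=\det(\mathbf a_{-1},\mathbf b_{-1})=0.\]

Assume that the blocks are not parallel. Then the four vectors $\mathbf a_{\pm1},\mathbf b_{\pm1}$ span $\K^2$. Hence $\mathbf a_1,\mathbf b_1$ span one line and $\mathbf a_{-1},\mathbf b_{-1}$ span another. With axes in these directions and origin $\mathbf a_0$,
\[A(s)=(as,\ a's^{-1}),\qquad B(s)=(u_0+bs,\ v_0+b's^{-1}),\]
and none of the pairs $(a,b)$, $(a',b')$, $(a,a')$, $(b,b')$ is $(0,0)$. For any $r\in\mu$, write $C(r)=(c_1:c_2:c_3)$ and
\[e=a-br,\qquad f=a'-b'r^{-1},\qquad d=a'e-af=ab'r^{-1}-a'br.\]
The vanishing of the coefficients of $s$, $s^{-1}$ and $1$ reads
\[\begin{pmatrix}0&-e&av_0\\ f&0&-a'u_0\\ -v_0&u_0&d\end{pmatrix}\begin{pmatrix}c_1\\c_2\\c_3\end{pmatrix}=0.\]
So the determinant $d\,(ef-u_0v_0)$ of this matrix is zero for all $r\in\mu$. It is a Laurent polynomial in $r$ with exponents between $-2$ and $2$, and its extreme terms are $(a'b)^2r^2$ and $-(ab')^2r^{-2}$. Therefore $a'b=ab'=0$. But either of $a'=0$ and $b=0$ forces both $a\neq0$ and $b'\neq0$, a contradiction.
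\end{proof}

\begin{proposition}\label{pr:index}
$H$ is a normal subgroup of index $2$ or $3$ in $G$.
\end{proposition}
\begin{proof}
Suppose not. Then either $|G:H|\geq4$, or $|G:H|=3$ and $N_G(H)=H$.

Step 1: The directions of the blocks. If $xHy=H$, then $xy\in H$, $x\in N_G(H)$ and $Hy=Hx^{-1}$. For $N_G(H)=H$ this is impossible with $x\notin H$. In any case, it excludes at most one coset $Hy$ for a given $xH$, and at most one $xH$ for a given $Hy$. So, by Lemma \ref{lm:parallel}, any two blocks $A_{xH}$, $A_{x'H}$ are parallel to a common block $B_{Hy}$, and each $B_{Hy}$ is parallel to some $A_{xH}$. Thus all blocks $A_{xH}$ and $B_{Hy}$ are parallel. By symmetry, all blocks $C_{zH}$ and $A_{Hx}$ are parallel. These two directions differ, by Lemma \ref{lm:blocks}(i) for the partners $C_{zH}$ and $B_{Hz^{-1}}$. We choose coordinates in which the first direction is horizontal and the second is vertical.

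For $y\notin H$, let $b(y)$ be the first coordinate of $B_y$ minus that of the centroid of $B_{Hy}$. For $z\notin H$, let $c(z)$ be the second coordinate of $C_z$ minus that of the centroid of $C_{zH}$. By Lemma \ref{lm:blocks}(i), $b$ maps each coset $Hy\neq H$ bijectively onto a coset of $\mu$ in $\K^*$, and $c$ does the same with each $zH\neq H$. Define $\beta=1/b$ and $\gamma=1/c$ on $G\setminus H$, and $\beta=\gamma=0$ on $H$. Then
\begin{equation}\label{eq:zero}
\sum_{y\in G}\beta(y)=\sum_{z\in G}\gamma(z)=0.
\end{equation}

Step 2: A linear relation. Fix $x\notin H$. The blocks $A_{kxH}$ are horizontal and the blocks $A_{Hxh^{-1}}$ are vertical, so
\[A_{kxh^{-1}}=(u(h),v(k))\qquad(h,k\in H)\]
with injective functions $u,v:H\to\K$. For a function $f:H\to\K$ put $\Delta f=f(1)-\frac1m\sum_hf(h)$. The operator $\Delta$ is linear and kills constants. We claim that
\begin{equation}\label{eq:one}
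\Delta u\cdot\beta(y)+\Delta v\cdot\gamma(z)=1\qquad\text{whenever } xyz=1.
\end{equation}
For such $y,z$, the points $A_{kxh^{-1}}$, $B_{hy}$, $C_{zk^{-1}}$ are collinear for all $h,k\in H$. If $y\notin H$, we write $B_{hy}=(\varphi(h),v_0)$, so that $\Delta\varphi=b(y)$. If $z\notin H$, we write $C_{zk^{-1}}=(u_0,\psi(k))$, so that $\Delta\psi=c(z)$. Note that $y$ and $z$ cannot both lie in $H$.

If $y,z\notin H$, then collinearity means
\[\bigl(\varphi(h)-u(h)\bigr)\bigl(\psi(k)-v(k)\bigr)=\bigl(u_0-u(h)\bigr)\bigl(v_0-v(k)\bigr).\]
Apply $\Delta$ in the variable $h$ and then in $k$. This gives $(b(y)-\Delta u)(c(z)-\Delta v)=\Delta u\cdot\Delta v$, which is \eqref{eq:one}.

If $z\in H$, choose $k$ with $v(k)\neq v_0$. As $h$ varies, the vectors $(\varphi(h)-u(h),\,v_0-v(k))$ all have the direction $C_{zk^{-1}}$. Hence $\varphi-u$ is constant and $b(y)=\Delta u$, which is \eqref{eq:one} in this case. If $y\in H$, choose $h$ with $u(h)\neq u_0$. In the same way $\psi-v$ is constant and $c(z)=\Delta v$. The claim is proved.

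Step 3: Summation. Add \eqref{eq:one} over the $n$ pairs $(y,z)$ with $xyz=1$. By \eqref{eq:zero}, we obtain $0=n$ in $\K$. This contradicts the assumption on $p$.
\end{proof}

\section{The classification}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\ell$ be the given line of length $m$, and keep the notation above. By Proposition \ref{pr:index}, $H$ is normal of index $2$ or $3$. If the index is $2$, there are just three blocks $A',B',C'$, and any two of them are partners.

Case 1: $|G:H|=2$ and some block, say $A'$, is not contained in a line. By Lemma \ref{lm:blocks}(i), each of $A'\cup B'$ and $A'\cup C'$ lies on an irreducible conic. The two conics share $m\geq5$ points, so they coincide, and (a) holds.

Case 2: $|G:H|=2$ and each block is contained in a line. Take the common centroid of the blocks as the origin. By Lemma \ref{lm:blocks}(i),
\[A'=\mu\mathbf e_1,\qquad B'=\mu\mathbf e_2,\qquad C'=\mu\mathbf e_3\]
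with pairwise independent vectors $\mathbf e_i$. By \eqref{eq:rule}, $A_H$ is the set of directions of the lines joining $B'$ to $C'$, that is, of the vectors $\mathbf e_2-\zeta\mathbf e_3$ with $\zeta\in\mu$. The sets $B_H$ and $C_H$ are described in the same way. Hence $\Lambda_i$ is the image of $T_i$ under the linear map $\K^4\to\K^3$ given by $E_0\mapsto(0,0,1)$ and $E_j\mapsto(\mathbf e_j,0)$ for $j=1,2,3$. Its kernel is spanned by a combination of $E_1,E_2,E_3$ with three nonzero coefficients. The center of this projection thus lies on a face and on no edge, and (b) holds.

Case 3: $|G:H|=3$. Fix $x\notin H$. Let $A^+,B^+,C^+$ be the blocks labeled by $xH$, and $A^-,B^-,C^-$ those labeled by $x^{-1}H$. In the sequence $A^+,B^-,C^+,A^-,B^+,C^-$, consecutive blocks are partners, so all six have the same centroid $O$. Since $xHx\neq H$, Lemma \ref{lm:parallel} shows that $A^+,B^+,C^+$ are parallel. They therefore lie on one line through $O$, and so do $A^-,B^-,C^-$. These two lines are distinct by Lemma \ref{lm:blocks}(i). As $O\notin\ell$, they form a triangle with $\ell$, and (c) holds.

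In all three cases, $\Lambda$ lies on a curve of degree at most $4$, and each line contained in that curve carries $m$ points of one $\Lambda_i$. A line of $\Lambda$ of length at least $2$ has at least $6$ points on the curve, so it is contained in the curve. Its length is then at least $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:KN}]
If $\Lambda$ is contained in a line, then this is the only line of $\Lambda$ and its length is $n\geq9$. So (i) holds, while (ii) and (iii) do not. Otherwise, Theorem \ref{th:main} shows that (iii) holds and (ii) does not.
\end{proof}

\begin{remark}
For $p>0$, the proof uses only that $p>m$ and that $p$ does not divide $n$. The second condition is needed only in Step 3 of Proposition \ref{pr:index}.
\end{remark}

\end{document}
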